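\documentclass[pre,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb,bm}

\begin{document}
\title{Sharp limits on transient anomalous diffusion in multistate run-and-tumble dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how fast the mean square displacement $M(t)$ can grow when a persistent random walker switches among $N$ motility states. The switching network, the speeds, the nonnegative persistencies and the initial state are arbitrary. We prove that the local exponent of the $z$-transformed mean square displacement never exceeds $N+1$, and that this value is optimal. In real time, $M(t)/M(s)\le(2et/s)^{N+1}$ for $t\ge s\ge 2N$. For $N\ge2$, the power laws that can persist over arbitrarily many decades are exactly $t^0,t^1,\dots,t^{N+1}$. The exponent measured over a single step has the larger optimal bound $2N$, which drops to $N+1$ if there is only one run state. A measured anomalous exponent therefore gives a lower bound on the number of hidden motility states.
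\end{abstract}

\maketitle

\section{Introduction}

Swimming bacteria interrupt their runs by tumbles \cite{Berg}, and motor proteins alternate between directed stepping and pauses \cite{Hafner}. A trajectory seldom reveals all the internal states behind such motion. Pauses of different origin can look alike, and a particle may have to pass through several of them before it moves again. The mean square displacement (MSD), in contrast, is easy to measure, so it is useful to know what its shape implies about these states.

Shaebani and Rieger obtained the exact MSD of a walker with one run state and one tumble state \cite{SR}. Their examples display many transient regimes, which depend strongly on the initial state. Exact expressions were later found for two persistent modes \cite{SRS}, for general run and turn time distributions \cite{Datta}, and for stationary correlations with many states \cite{Dinelli}. The growth can be faster than ballistic. Closest to the present work, Jung found local exponents between $2$ and $3$ in the explicit solution of a continuous-time two-state model \cite{Jung}. These solutions do not tell us which exponents are possible in a general network.

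A related question has been answered for first-passage times. The short-time exponent of a first-passage density counts the intermediate states \cite{Li,Thorneywork}. O'Cinneide conjectured, and Yao proved, that $f(t)/t^{n-1}$ is nonincreasing at all times if $f$ is the absorption-time density of a Markov chain with $n$ transient states \cite{OC,Yao,He}. The MSD, however, is a sum over pairs of steps. The network is traversed once before the first step of a pair and again between the two steps, so an argument of this kind gives only the exponent $2N$ for $N$ states.

Here we show that the second traversal raises the sustained exponent by just one unit. The optimal bound is $N+1$, for every network and every initial condition, with or without detailed balance. We also determine all power laws that can be sustained, and show that $2N$ is the optimal bound over a single step. To our knowledge these results for the MSD are new. The derivation is self-contained, and uses first-passage decompositions and a variant of the domination principle of Markov chain potential theory \cite{KSK}.

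\section{Model}

We consider a walk in discrete time and in any dimension $d$. The state $S_n\in\{1,\dots,N\}$ of the $n$th step is a Markov chain with transition matrix $Q$. The step is $\ell_n\bm e_n$, where $\bm e_n$ is a unit vector, and $\bm r_t=\sum_{n\le t}\ell_n\bm e_n$. Given the sequence of states, the real numbers $\ell_n$ are independent of each other and of the directions. In state $i$ they have mean $v_i\ge0$ and second moment $m_i\ge v_i^2$. Given the states and all earlier directions, the mean of $\bm e_{n+1}$ is $p_{ij}\bm e_n$, where $i=S_n$ and $j=S_{n+1}$. For symmetric turning-angle distributions, $p_{ij}$ is the mean cosine of the turning angle. We assume $0\le p_{ij}\le1$ unless stated otherwise, and set
\[
B_{ij}=p_{ij}Q_{ij},\qquad V=\mathrm{diag}(v_1,\dots,v_N).
\]
We call $k$ a \emph{tumble state} if the direction is forgotten at every step taken in $k$, that is, if the $k$th column of $B$ vanishes. The remaining $N_r$ states are \emph{run states}.

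The model of Ref.~\cite{SR} has $N=2$ and $N_r\le1$. Its states are R and T, with $Q_{\rm RT}=f_{{\rm R}\to{\rm T}}$, $Q_{\rm TR}=f_{{\rm T}\to{\rm R}}$, $p_{\rm RR}=p_{\rm TR}=p$, $p_{\rm RT}=p_{\rm TT}=0$ and $m_i=v_i^2$. Its first step has the state distribution $(P_0^R,P_0^T)Q$.

Let $M_o(t)=\langle|\bm r_t|^2\rangle$ when $S_1=o$. Averaging the scalar products of the steps gives
\begin{equation}
M_o(t)-M_o(t-1)=(Q^{t-1}m)_o+2\sum_{n=1}^{t-1}(Q^{n-1}VB^{t-n}v)_o\ \ge0 .
\label{inc}
\end{equation}
We derive each bound for a fixed $o$. The bounds are linear in the MSD, so they hold for every initial distribution, and we drop the index when stating them. We exclude walkers that never move.

We use two local exponents. The \emph{one-step exponent}, defined where $M(t)>0$, is
\begin{equation}
\kappa(t)=t\,\frac{M(t)-M(t-1)}{M(t)} .
\end{equation}
The \emph{averaged exponent} is that of the $z$-transform. With $z=\tau/(1+\tau)$, it is
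\begin{equation}
\beta(\tau)=\frac{d\ln W}{d\ln\tau}=\frac{z(1-z)\,\partial_zW}{W},\qquad
W(\tau)=(1-z)\sum_{t\ge0}z^tM(t)=\sum_{t\ge1}z^t\,[M(t)-M(t-1)].
\label{W}
\end{equation}
Thus $W(\tau)$ is the MSD at the end of a track whose length $T$ is independent of the walk and geometrically distributed with mean $\tau$.

We introduce the matrices
\[
R=(I-zQ)^{-1},\qquad K=(I-zB)^{-1},\qquad P=(1-z)R=[I+\tau(I-Q)]^{-1}.
\]
The stochastic matrix $P$ gives the distribution of $S_{T+1}$. Its diagonal entries $y_k=P_{kk}$ lie in $(0,1]$. Summing Eq.~(\ref{inc}) yields the exact MSD in $z$ space,
\begin{equation}
W=zRm+Aw,\qquad A=2zRVB,\qquad w=zKv .
\label{exact}
\end{equation}
Here $W$ and $w$ are vectors indexed by the initial state, and $w$ is the mean displacement along the initial direction. Suppose $Q$ is irreducible with stationary distribution $\pi$, and the spectral radius of $B$ is below one. Then $W/\tau\to\pi[m+2VB(I-B)^{-1}v]$, which reproduces $4D_{\rm asymp}$ of Ref.~\cite{SR} for the two-state model.

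Since $z\partial_z(zR)=zR^2$ and $z\partial_zw=Kw$, differentiating Eq.~(\ref{exact}) gives
\begin{equation}
z\partial_zW_o=\sum_{k=1}^NC_k,\qquad C_k=R_{ok}W_k+(AK)_{ok}w_k .
\label{der}
\end{equation}
The two terms of $C_k$ count the time spent in state $k$ before and after the first step of a pair.

We will also need a lower bound on the fluctuations. Let $Y=W-w^2$, with the square taken entrywise. Equation~(\ref{exact}) gives
\[
Y=R\,\Gamma,\qquad \Gamma_i=z\big[m_i+2v_i(Bw)_i+(Qw^2)_i\big]-w_i^2 .
\]
By Jensen's inequality, $(Qw^2)_i\ge(Bw)_i^2$. Together with $m_i\ge v_i^2$ and $w=z(v+Bw)$, this implies $\Gamma_i\ge w_i^2/z-w_i^2\ge(1-z)w_i^2$. Therefore
\begin{equation}
W\ge Y\ge Pw^2,\qquad W_k\ge(1+y_k)\,w_k^2 .
\label{var}
\end{equation}

Finally, we fix a state $k$ and split each path at its first visit to $k$. Let $h_i$ and $g_i$ be the generating functions of the paths from $i$ that end at this first visit, with step weights $zQ$ and $zB$, respectively. They satisfy $0\le g_i\le h_i\le1$ and $g_k=h_k=1$. The splitting reads
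\begin{equation}
R_{ij}=R^0_{ij}+h_iR_{kj},\qquad R_{ik}=h_iR_{kk},\qquad K_{ik}=g_iK_{kk},\qquad w_i=u_i+g_iw_k .
\label{split}
\end{equation}
The terms $R^0$ and $u$ collect the paths that avoid $k$, so $u_k=0$. For $i\ne k$, conditioning on the first transition gives
\begin{equation}
h_i=z(Qh)_i,\qquad g_i=z(Bg)_i,\qquad u_i=zv_i+z(Bu)_i .
\label{harm}
\end{equation}
For $i=k$, the identity $R_{kk}=1+z(QR)_{kk}$ becomes
\begin{equation}
zR_{kk}\,[1-(Qh)_k]=1-y_k .
\label{escape}
\end{equation}

We write $F\preceq G$ if every Taylor coefficient of $G-F$ in $z$ is nonnegative. All terms in Eq.~(\ref{split}) have nonnegative coefficients, and the coefficients of $R_{kk}$ are probabilities. With $A^0=2zR^0VB$ we thus have $A_{oj}=A^0_{oj}+h_oA_{kj}$ and
\begin{equation}
h_oW_k+(A^0w)_o\preceq W_o,\qquad g_jw_k\preceq w_j,\qquad K_{kk}\preceq R_{kk}\preceq\frac1{1-z}.
\label{order}
\end{equation}

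\section{Results and discussion}

We begin with the one-step exponent. Inserting Eq.~(\ref{split}) into Eq.~(\ref{der}) gives
\begin{equation}
C_k=R_{kk}\,h_oW_k+K_{kk}\sum_jA_{oj}\,g_jw_k .
\label{Ck}
\end{equation}
By Eq.~(\ref{order}) and $(Aw)_o\preceq W_o$, each of the two terms is $\preceq W_o/(1-z)$. The second term vanishes for a tumble state, because the $k$th column of $AK=2zRVKB$ is then zero. Hence $z\partial_zW_o\preceq(N+N_r)W_o/(1-z)$. Comparing the coefficients of $z^t$, we obtain
\begin{equation}
\boxed{\ \kappa(t)\le N+N_r\le2N\quad\text{at every time } t.\ }
\label{onestep}
\end{equation}

Next we derive the main result, the bound $\beta\le N+1$ for any number of run states. From here on, $z\in(0,1)$ is a fixed number. Using $A_{oj}=A^0_{oj}+h_oA_{kj}$ and Eq.~(\ref{order}) in Eq.~(\ref{Ck}), we find
\begin{equation}
(1-z)C_k\le y_kW_o+y_kh_o\sum_jA_{kj}\,g_jw_k .
\label{loop}
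\end{equation}
The last term describes pairs of steps for which $k$ is visited in both traversals of the network. For a single $k$ it can be as large as $W_o$. The idea is to cover these terms, for all $k$ together, with only one copy of $W_o$.

To divide this copy among the states, we write $W_o=\sum_{ij}R_{oi}\sigma_{ij}$ with $\sigma_{ij}=zQ_{ij}m_i+2zB_{ij}v_iw_j$, and define the share of state $k$ as
\begin{equation}
H_k=\sum_{ij}R_{oi}\,\sigma_{ij}\,P_{jk},\qquad \sum_kH_k=W_o .
\label{share}
\end{equation}
In words, we start an independent track just after the first step of each pair, and assign the pair to the state in which that track ends. Now $P_{jk}=y_kh_j$, $R_{oi}\ge h_oR_{ki}$, and $\sigma_{ij}\ge zB_{ij}v_i(v_i+2w_j)$. Equation~(\ref{loop}) therefore implies
\begin{equation}
(1-z)C_k\le y_kW_o+H_k+y_kh_o\,\Pi_k ,
\label{Ck2}
\end{equation}
where
\begin{align}
\Pi_k&=z\sum_{ij}R_{ki}B_{ij}\,v_i\big[2g_jw_k-h_j(v_i+2w_j)\big]\nonumber\\
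&=2z\sum_{ij}R_{ki}B_{ij}\int_0^{v_i}\!d\theta\,\big[g_j(1-h_j)w_k-h_j(u_j+\theta)\big].
\label{Pi}
\end{align}
The second line uses $w_j=u_j+g_jw_k$.

We now prove that this remainder obeys
\begin{equation}
\Pi_k\le2(1-y_k)\,w_k^2 .
\label{key}
\end{equation}
This is clear for $w_k=0$, so let $w_k>0$. For $c>0$ we define, with $x_+=\max(x,0)$,
\[
U_c=\{j:\ 1-h_j>c\,h_j\},\qquad b_j=(c\,w_kg_j-u_j)_+ .
\]
Whenever the integrand in Eq.~(\ref{Pi}) is positive, we have $g_j>0$, and the integrand equals $w_kg_jh_j$ times the length of the interval
\[
\frac{u_j+\theta}{w_kg_j}<c<\frac{1-h_j}{h_j}.
\]
This interval consists of the values of $c$ for which $\theta<b_j$ and $j\in U_c$. For $j\in U_c$ we also have $g_jh_j\le h_j^2\le(1+c)^{-2}$. Discarding the negative values of the integrand and integrating over $\theta$ first, we get
\begin{equation}
\Pi_k\le2w_k\int_0^\infty\!\frac{dc}{(1+c)^2}\sum_iR_{ki}\,\rho_i,\qquad
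\rho_i=z\sum_{j\in U_c}B_{ij}\min(v_i,b_j).
\label{layer}
\end{equation}

At fixed $c$, we bound the sum over $i$ by means of the potential
\[
\Theta_j=\min\big\{w_k(1-h_j),\ c\,w_kh_j-b_j\big\},
\]
which satisfies $\Theta_k=0$. For every transition $i\to j$,
\begin{equation}
p_{ij}\,\mathbf 1_{j\in U_c}\min(v_i,b_j)+\Theta_j\ \le\ \min\big\{w_k(1-h_j),\ c\,w_kh_j-p_{ij}(b_j-v_i)_+\big\}.
\label{edge}
\end{equation}
The second bound on the right follows from $\Theta_j\le c\,w_kh_j-p_{ij}b_j$ and $b_j-\min(v_i,b_j)=(b_j-v_i)_+$. The first bound follows from the definition of $\Theta_j$ if $j\notin U_c$. If $j\in U_c$, it follows from the second bound, because then $c\,h_j<1-h_j$.

We multiply Eq.~(\ref{edge}) by $zQ_{ij}$ and sum over $j$, so that the left side becomes $\rho_i+z(Q\Theta)_i$. For $i\ne k$, Eq.~(\ref{harm}) turns the first bound into $w_k(z-h_i)\le w_k(1-h_i)$. The second bound becomes $c\,w_kh_i-z\sum_jB_{ij}(b_j-v_i)_+$. The subtracted sum is nonnegative, and since $\sum_jB_{ij}\le1$ it also satisfies
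\[
z\sum_jB_{ij}(b_j-v_i)_+\ \ge\ z\sum_jB_{ij}\,(c\,w_kg_j-u_j-v_i)\ \ge\ c\,w_kg_i-u_i .
\]
It is thus at least $b_i$, and $\rho_i+z(Q\Theta)_i\le\Theta_i$ for $i\ne k$. For $i=k$, the first bound and Eq.~(\ref{escape}) give $\rho_k+z(Q\Theta)_k\le w_k(1-y_k)/R_{kk}$. Both cases are contained in
\[
\rho_i\le[(I-zQ)\Theta]_i+\delta_{ik}\,w_k(1-y_k)/R_{kk}.
\]
Multiplying by $R_{ki}$ and summing over $i$ yields
\[
\sum_iR_{ki}\,\rho_i\le\Theta_k+w_k(1-y_k)=w_k(1-y_k).
\]
Since $\int_0^\infty(1+c)^{-2}dc=1$, Eq.~(\ref{layer}) now proves Eq.~(\ref{key}).

By Eqs.~(\ref{var}) and (\ref{order}), $h_ow_k^2\le W_o/(1+y_k)$. Inserting this and Eq.~(\ref{key}) into Eq.~(\ref{Ck2}) gives
\[
(1-z)C_k\le H_k+\Big[y_k+\frac{2y_k(1-y_k)}{1+y_k}\Big]W_o
=H_k+\Big[1-\frac{(1-y_k)^2}{1+y_k}\Big]W_o .
\]
Summing over $k$ and using Eqs.~(\ref{W}), (\ref{der}) and (\ref{share}), we arrive at
\begin{equation}
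\boxed{\ \beta(\tau)\le N+1-\sum_{k=1}^N\frac{(1-y_k)^2}{1+y_k}\le N+1\quad\text{for all }\tau>0.\ }
\label{main}
\end{equation}
In particular, $W(\tau)/\tau^{N+1}$ is nonincreasing. The exponent can approach $N+1$ only when every $y_k$ is close to one. Equation~(\ref{main}) also limits how quickly a crossover can occur: the effective diffusivity $W/(2d\tau)$ cannot rise by a factor $F$ unless $\tau$ increases by at least the factor $F^{1/N}$.

Two examples show that the bounds are optimal. The first is a ladder $1\to2\to\dots\to N$ entered at state $1$. The first $N-1$ states are immobile tumble states, each left with probability $\epsilon$ per step. State $N$ is never left and performs unit steps with $p_{NN}=1$. Then $N_r=1$ and
\begin{equation}
W=\Big(\frac{\epsilon\tau}{1+\epsilon\tau}\Big)^{N-1}(\tau+2\tau^2),\qquad
\beta=\frac{N-1}{1+\epsilon\tau}+\frac{1+4\tau}{1+2\tau}.
\end{equation}
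Thus $\beta$ approaches $N+1$ throughout the range $1\ll\tau\ll1/\epsilon$. Expanding in $z$, we find at fixed $t$
\begin{equation}
\lim_{\epsilon\to0}\epsilon^{1-N}M(t)=\binom{t+1}{N+1}+\binom{t}{N+1},
\label{ladder}
\end{equation}
so $\kappa(t)$ also comes arbitrarily close to $N+1$. Hence Eq.~(\ref{main}) is optimal for every $N$, and Eq.~(\ref{onestep}) is optimal for $N_r=1$.

The second example is the deterministic cycle $1\to\dots\to N\to1$, started in state $1$. All $p_{ij}$ equal one, and only state $N$ moves, with unit steps. Here
\[
M(t)=\lfloor t/N\rfloor^2,\qquad \kappa(jN)=N(2-1/j)\to2N\quad(j\to\infty).
\]
So the bound $2N$ is optimal as well, and Eq.~(\ref{main}) would be false for $N\ge2$ with $\kappa$ in place of $\beta$. At fixed $t$ or $\tau$, the MSD is continuous in the parameters. The same limiting exponents are therefore approached by asymptotically diffusive walks, with all $Q_{ij}>0$ and all $p_{ij}<1$.

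We now translate Eq.~(\ref{main}) into a statement about the MSD at fixed times. By Eq.~(\ref{onestep}), $M(t)/\binom{t}{2N}$ is nonincreasing for $t\ge2N$. Since $M$ is nondecreasing, for $s\ge2N$ and all $t\ge0$ we have
\[
M(t)\le M(s)\Big[1+\tbinom{t}{2N}\big/\tbinom{s}{2N}\Big].
\]
The geometric average of $\binom{t}{2N}$ is $\tau^{2N}$, and $\binom{s}{2N}\ge(s/2N)^{2N}$. This gives the first of the two inequalities
\begin{equation}
W\big(s/2N\big)\le2M(s),\qquad W(\tau)\ge z^tM(t)\ge e^{-t/\tau}M(t).
\label{compare}
\end{equation}
The second follows by keeping only the tracks of length at least $t$. For $t\ge s$ we choose $\tau=t/(N+1)\ge s/2N$ and apply Eq.~(\ref{main}), which yields
\[
M(t)\le2e^{N+1}\Big(\frac{2Nt}{(N+1)s}\Big)^{N+1}M(s).
\]
Because $[N/(N+1)]^{N+1}<1/2$, we conclude that
\begin{equation}
\boxed{\ M(t)\le\Big(\frac{2e\,t}{s}\Big)^{N+1}M(s)\quad\text{for all }t\ge s\ge2N.\ }
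\label{real}
\end{equation}
By Eq.~(\ref{ladder}), the power of $t/s$ cannot be lowered, whatever the prefactor. An observed violation of Eq.~(\ref{real}), or of Eq.~(\ref{main}), excludes every $N$-state model of the class at once.

These bounds also determine which regimes can last. We call an exponent $\alpha$ \emph{sustainable} if there is a sequence of $N$-state walks and time windows $[s_n,t_n]$, with $t_n/s_n\to\infty$, on which $M(t)/t^\alpha$ is positive and varies by at most a fixed factor. We claim that
\begin{equation}
\boxed{\ \text{for }N\ge2,\text{ the sustainable exponents are exactly }0,1,\dots,N+1.\ }
\label{list}
\end{equation}
Ladders with $1,\dots,N$ states, padded with unused states, give the values $2,\dots,N+1$ by Eq.~(\ref{ladder}). A single moving state with zero persistency gives $1$. A moving state followed by an immobile absorbing state gives $0$.

For the converse, we may shrink the windows so that $s_n\ge2N$. By Eqs.~(\ref{main}) and (\ref{compare}),
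\[
e^{-1}M(t)\le W(t)\le2(2N)^{N+1}M(t)
\]
on these windows, so $W(\tau)/\tau^\alpha$ also varies by a bounded factor. We have $zR=\tau[I+\tau(I-Q)]^{-1}$, and likewise for $zK$. Equation~(\ref{exact}) is therefore a ratio of polynomials in $\tau$ of degree at most $2N$, and
\[
\beta(\tau)=\sum_{\text{zeros }\zeta}\frac{\tau}{\tau-\zeta}-\sum_{\text{poles }\zeta}\frac{\tau}{\tau-\zeta}.
\]
The moduli $|\zeta|$ cut each window into at most $4N+1$ pieces. On a logarithmic scale, take the middle third of the longest piece. Both its length and its distance from all $|\zeta|$ diverge with $n$. Each term above is then uniformly within $o(1)$ of $0$ or $1$, so $\beta=j_n+o(1)$ there for an integer $j_n$. Since $0\le\beta\le N+1$, this integer belongs to $\{0,\dots,N+1\}$. Integrating $\beta$ over this subwindow gives $j_n\to\alpha$, which proves Eq.~(\ref{list}).

For the model of Shaebani and Rieger, Eq.~(\ref{onestep}) gives $\kappa(t)\le3$ for all parameters, initial conditions and times. The two-state ladder shows that $3$ is the exact supremum: it corresponds, up to a shift by one step, to $P_0^R=0$, $v_{\rm T}=0$, $f_{{\rm R}\to{\rm T}}=0$, $f_{{\rm T}\to{\rm R}}=\epsilon$ and $p=1$. We can also locate the superballistic regime. The two terms of Eq.~(\ref{Ck}) are each at most $R_{kk}W_o$, and the second is absent for $k={\rm T}$. Hence
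\begin{equation}
\beta(\tau)\le2y_{\rm R}+y_{\rm T}
=2+\frac{1-\tau f_{{\rm R}\to{\rm T}}}{1+\tau(f_{{\rm R}\to{\rm T}}+f_{{\rm T}\to{\rm R}})}.
\end{equation}
Growth with $\beta>2$ is thus possible only while $\tau$ is shorter than the mean run time.

A slightly weaker bound survives if we allow reversals, $-1\le p_{ij}\le1$. Equations~(\ref{exact})--(\ref{var}) remain valid in this case, and
\[
\beta W=PY+Pw^2+(1-z)AKw .
\]
The matrices $P$ and $R$ do not involve the persistencies, and Eq.~(\ref{split}) gives $P_{ok}R_{kj}\le y_kR_{oj}$. Since $Y=R\Gamma$ with $\Gamma\ge0$, the first term is at most $({\rm tr}\,P)\,W$. The second term is at most $W$ by Eq.~(\ref{var}). Expanding the third term in $z$ shows that it equals $2\langle(\bm r_T\cdot\bm e_{T+1})\,w_{S_{T+1}}\rangle$. By the Cauchy--Schwarz inequality, it is at most $2\sqrt{W\,Pw^2}\le2W$. In terms of the eigenvalues $\lambda_j$ of $Q$, we obtain
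\begin{equation}
\beta(\tau)\le3+{\rm tr}\,P=3+\sum_{j=1}^N\frac1{1+\tau(1-\lambda_j)}\le N+3 .
\label{signed}
\end{equation}
Modes with $\tau|1-\lambda_j|\gg1$ contribute little. A large exponent therefore requires many switching modes that are slow on the time scale $\tau$.

The main result also holds in continuous time. Let $L$ be the matrix of switching rates. In state $i$, let $D_i$ be the translational diffusivity and $\gamma_i$ the decay rate of the directional correlation. Define $L'$ by $L'_{ij}=p_{ij}L_{ij}$ for $i\ne j$ and $L'_{ii}=L_{ii}-\gamma_i$. For a time step $\delta$ we take $Q=I+\delta L$ and $B=I+\delta L'$, steps with mean $\delta v_i$ and second moment $\delta^2v_i^2+2dD_i\delta$, and mean track length $\tau/\delta$. As $\delta\to0$, Eq.~(\ref{exact}) converges to
\[
W=(\tau^{-1}I-L)^{-1}\big[2dD+2V(\tau^{-1}I-L')^{-1}v\big].
\]
This is the MSD of the continuous-time process, averaged over an exponential observation time of mean $\tau$. Monotonicity is preserved in the limit, so $W/\tau^{N+1}$ is again nonincreasing.

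\section{Conclusion}

We have found the optimal limits on the growth of the MSD for persistent walks with $N$ motility states and nonnegative persistencies. The averaged exponent is at most $N+1$, the one-step exponent is at most $2N$, and for $N\ge2$ the sustainable exponents are the integers from $0$ to $N+1$. These statements concern the ensemble MSD measured from the preparation time, and require no knowledge of the rates, the speeds or the network. A measured exponent $\beta$ implies at least $\beta-1$ internal states, where each stage of a multistage waiting time counts as one state.

Some questions remain open. We do not claim that the prefactor in Eq.~(\ref{real}) is optimal. With reversals, we have shown only that the best bound on $\beta$ lies between $N+1$ and $N+3$. We have also not decided whether the unaveraged exponent obeys the bound $N+1$ in continuous time, where the deterministic cycle has no counterpart.

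\end{document}
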